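# Partitions of graphs into highly connected parts of linear size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thomassen and Hajnal proved that every sufficiently highly connected graph can be partitioned into two $k$-connected subgraphs. Ma and Wu asked whether the two parts can have equal size. We show that they can both have linear size:

- for every $k$ there are constants $h$ and $\delta>0$ such that every $h$-connected graph on $n$ vertices splits into two $k$-connected subgraphs, each with at least $\delta n$ vertices.

The same holds for any number of parts, and with size measured inside any large prescribed vertex set. It follows that any $r$ vertices of a sufficiently highly connected graph can be placed in $r$ different $k$-connected parts. The question about exactly equal parts remains open.

## 1 Introduction

A basic type of partition theorem says that a property of a graph can be handed down to both sides of a bipartition. For minimum degree this was proved by Thomassen [12] and sharpened by Hajnal [5] and Stiebitz [11]. Thomassen and Hajnal also treated connectivity. They showed that every graph whose connectivity is large in terms of $k$ has a bipartition $V(G)=A\cup B$ such that
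$$\text{both } G[A] \text{ and } G[B] \text{ are } k\text{-connected.}\tag{1}$$
Kühn and Osthus [7] added the requirement that every vertex of $A$ has $k$ neighbors in $B$. Zhou, Yan and Gao [13] recently showed that connectivity $641k$ suffices for this.

A second line of work controls the sizes of the parts. For minimum degree, Kühn and Osthus [7] obtained parts with at least $|V(G)|/2^{18}$ vertices, and Ma and Wu [9] obtained a *bisection*, in which the sizes differ by at most one. Ma and Wu closed their paper by asking for the connectivity analogue.

**Question 1** ([9]). *For each $k$, does sufficiently high connectivity, independent of $|V(G)|$, force a bisection satisfying (1)?*

For $k=1$ the answer is yes, by the theorem of Győri [4] and Lovász [8]. If the connectivity may grow logarithmically with the order, then a random bipartition satisfies (1), by the vertex sampling theorem of Censor-Hillel, Ghaffari, Giakkoupis, Haeupler and Kuhn [2]; see also [3].

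For fixed connectivity $h$, random partitions fail. Take a long row of cliques in which consecutive cliques are joined by a matching of size $h$. A random bipartition breaks both classes into short pieces. The proofs of (1), on the other hand, may return a part of bounded size. We know of no earlier result that gives both parts linear size for general $k$ and fixed connectivity.

In this paper we prove such a result. It answers Question 1 up to a constant factor in the part sizes, where the factor depends on $k$. It does not give an exact bisection.

### 1.1 Parts of linear size

**Theorem 2.** *For every $k\ge1$ there are $h(k)$ and $\delta(k)>0$ such that every $h(k)$-connected graph $G$ has a bipartition $V(G)=A\cup B$ satisfying (1) with $|A|,|B|\ge\delta(k)|V(G)|$.*

We prove a weighted statement. A *weighting* of $G$ is a function $w:V(G)\to[0,1]$ with total sum $1$. We write $w(Y)=\sum_{v\in Y}w(v)$.

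**Theorem 3.** *For every $k\ge1$ there are $h$ and $\delta>0$ with the following property. Let $G$ be $h$-connected, and let $w$ be a weighting with $w(v)<\delta$ for all $v$. Then $G$ has a bipartition $V(G)=A\cup B$ satisfying (1) with $w(A),w(B)\ge\delta$.*

### 1.2 More parts and prescribed vertices

The weights allow us to divide any large set of vertices, wherever it lies in the graph.

**Corollary 4.** *For all $k,r\ge1$ there are $h$ and $\delta>0$ with the following property. If $G$ is $h$-connected and $Y\subseteq V(G)$ has at least $h$ vertices, then $G$ can be partitioned into $r$ $k$-connected subgraphs, each containing at least $\delta|Y|$ vertices of $Y$.*

The Győri–Lovász theorem also allows one vertex of each part to be prescribed. This feature extends to highly connected parts.

**Corollary 5.** *For all $k,r\ge1$ there is $h$ with the following property. For any distinct vertices $x_1,\dots,x_r$ of an $h$-connected graph $G$, there is a partition $V(G)=V_1\cup\dots\cup V_r$ such that $x_i\in V_i$ and $G[V_i]$ is $k$-connected for every $i$.*

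**Organization.** Section 2 contains the preliminaries. Section 3 proves the key lemma, on unions of highly connected sets. Section 4 proves two lemmas on sparsely ordered sets. Section 5 contains the proofs of the results above, and Section 6 lists open problems.

**Proof overview.** We call a highly connected set *tame* if removing it does little damage, and *wild* otherwise. Lemma 11 gives a dichotomy. Either two tame sets have a wild union, or there is a small sparse region that robustly contains a wild set and has few contacts with each tame set outside it.

Assuming that Theorem 3 fails, we use this dichotomy twice, with two meanings of "tame". Each time we rule out the second alternative.

- The first application gives a highly connected set $A$ with a highly connected complement. A constant fraction of the weight can be joined to $A$ in light steps.
- The second gives another set to which a constant fraction of the weight can be joined, and which does not cut this weight off from $A$.

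We then move weight gradually from one set to the other. The idea of returning a thin set of supporting vertices along a degeneracy ordering, used in Lemma 12, goes back to Kühn and Osthus [7]; see also [13].

## 2 Preliminaries

### 2.1 Basic notions

All graphs are finite and simple. A vertex set is *$k$-connected* if it induces a $k$-connected graph. For a set $Y$, let $N(Y)$ be the set of vertices outside $Y$ with a neighbor in $Y$. Its members are the *neighbors of $Y$*.

A *$d$-sequence* of a set $X$ is an ordered partition $(Q_1,\dots,Q_s)$ of $X$ in which every part has at most $d$ neighbors in the union of the later parts. Empty parts are allowed. We write $Q_{<i}=Q_1\cup\dots\cup Q_{i-1}$.

### 2.2 Attached sets

Let $X$ and $S$ be disjoint. We say that $X$ is *$t$-attached to $S$* if every nonempty $Y\subseteq X$ has at least $t$ neighbors in $X\cup S$. The following facts will often be used without reference.

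**Lemma 6.** *Let $X$ be $t$-attached to $S$.*

- (a) *If $S'\supseteq S$, then $X\setminus S'$ is $t$-attached to $S'$.*
- (b) *If $X'$ is disjoint from $S$ and $t$-attached to a subset of $S\cup X$, then $X\cup X'$ is $t$-attached to $S$. In particular, every set disjoint from $S$ has a unique largest subset that is $t$-attached to $S$.*
- (c) *If $S$ is $t$-connected, then so is $S\cup X$.*
- (d) *If $(Q_i)$ is a $d$-sequence of $X$, then $Q_i$ is $(t-d)$-attached to $S\cup Q_{<i}$.*

*Moreover, in an $h$-connected graph $G$, the set $V(G)\setminus S$ is $\min\{h,|S|\}$-attached to $S$ for every $S$.*

*Proof.* Parts (a) and (d) are immediate. For (b), let $Y\subseteq X\cup X'$ be nonempty. If $Y$ meets $X$, then the neighbors of $Y\cap X$ in $X\cup S$ are neighbors of $Y$. Otherwise $Y\subseteq X'$, and we use the hypothesis on $X'$.

For (c), delete fewer than $t$ vertices from $S\cup X$. The rest of $S$ is connected, and a component avoiding $S$ would be a subset of $X$ with fewer than $t$ neighbors in $X\cup S$.

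Finally, a nonempty set $Y$ with $|N(Y)|<h$ in an $h$-connected graph satisfies $Y\cup N(Y)=V(G)$. ∎

The next lemma is a form of the extension step used by Thomassen [12] and Hajnal [5].

**Lemma 7.** *Let $X$ be $(t_1+t_2)$-attached to $S_1\cup S_2$. If $X_1$ is the largest subset of $X$ that is $t_1$-attached to $S_1$, then $X_2=X\setminus X_1$ is $t_2$-attached to $S_2$.*

*Proof.* Suppose that a nonempty $Y\subseteq X_2$ has fewer than $t_2$ neighbors in $X_2\cup S_2$. Every nonempty $Y'\subseteq Y$ then has fewer than $t_2$ neighbors in $(X_2\setminus Y)\cup S_2$. Hence it has at least $t_1$ neighbors in $Y\cup X_1\cup S_1$. So $X_1\cup Y$ is $t_1$-attached to $S_1$, a contradiction. ∎

By induction, a set that is $rt$-attached to $S_1\cup\dots\cup S_r$ can be partitioned into sets that are $t$-attached to $S_1,\dots,S_r$ respectively. In particular:
$$\begin{array}{c}\text{in an } rt\text{-connected graph, any } r \text{ disjoint } t\text{-connected sets}\\ \text{extend to a partition into } r\ t\text{-connected sets.}\end{array}\tag{2}$$

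### 2.3 Highly connected subgraphs

**Lemma 8** (Mader [10]). *Every graph of average degree at least $4s$ has an $s$-connected subgraph.*

**Lemma 9** (Thomassen, as stated in [6]; see also [1]). *Every graph of minimum degree greater than $4L^2$ has an $L$-connected set $H$ with $|H|>4L^2$ in which at most $2L^2$ vertices have a neighbor outside $H$.*

**Lemma 10.** *Every vertex set $U$ has a $4L^2$-sequence $(U_i)$ in which each part is a single vertex or has the following property. There is an $L$-connected set $H_i\subseteq U$ that contains $U_i$ and all its neighbors in later parts, with $|H_i\setminus U_i|\le4L^2$.*

*Proof.* Consider the graph induced by the vertices not yet used. If it has a vertex of degree at most $4L^2$, take that vertex as the next part. Otherwise take $H_i$ from Lemma 9, and let $U_i$ consist of its vertices with no unused neighbor outside $H_i$. ∎

## 3 Key lemma on unions of highly connected sets

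Let $\ell\ge2$ and $B\subseteq V(G)$. Suppose that some of the $\ell$-connected subsets of $B$ are called *tame* and the others *wild*. We always require that every $\ell$-connected subset of a tame set is tame.

A *critical pair* is a pair $(P,P')$ such that $P$ is tame, $P'$ is tame or a single vertex of $B$, and $P\cup P'$ is wild. In particular, $P\cup P'$ is then $\ell$-connected.

**Lemma 11.** *For every $\ell\ge2$ there is $d=d(\ell)\ge\ell$ with the following property. Suppose that $B$ is $d$-connected and wild, and that there is no critical pair. Then there are a proper subset $X$ of $B$, a $d$-sequence of $X$, and nonnegative costs on its parts, with sum $C>0$, such that:*

- (a) *every nonempty part is a single vertex or lies in a tame set;*
- (b) *if $Y\subseteq B\setminus X$ is a single vertex or lies in a tame set, then $|N(Y)\cap X|\le d$;*
- (c) *after deleting any parts of total cost at most $C/(4d)$, the rest of $X$ contains a wild set.*

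The proof takes a smallest dense configuration of tame sets and vertices, and adds everything that has many contacts with it. Minimality forces the result to be sparse.

*Proof.* We work in $G[B]$. A *cell* is a maximal tame set. A *node* is a cell or a single vertex. A *link* between two nodes is a path with one or two vertices that starts in one node and ends in the other. As there is no critical pair, the maximality of cells gives:

- (P1) Two distinct cells are not joined by $\ell$ disjoint links. In particular, they share fewer than $\ell$ vertices.
- (P2) A vertex outside a cell has fewer than $\ell$ neighbors in it.

*Step 1: networks.* A *network* is a simple graph $\Gamma$ on a set of nodes, with a link chosen for each edge, such that:

- (N1) Every vertex $v$ lies on at most two chosen links, not counting the links of edges incident with the node $v$.
- (N2) Every subgraph of $\Gamma$ whose nodes are single vertices of a common cell has average degree at most $2\ell$.

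Subgraphs of networks are networks. A network is *dense* if its average degree is at least $24\ell$.

**Claim 1.** *If a network has average degree at least $12\ell$, then the union of its nodes contains a wild set.*

By Lemma 8 the network has a $3\ell$-connected subgraph $\Gamma'$. Let $Z$ be the union of the nodes of $\Gamma'$, and delete fewer than $\ell$ vertices from $Z$. Each cell remains connected and nonempty. By (N1), each deleted vertex destroys at most one node and at most two further edges of $\Gamma'$. What is left of $\Gamma'$ is therefore connected, and $Z$ is $\ell$-connected.

Suppose that $Z$ is tame. Then it lies in a cell $P$, and no other cell is a node of $\Gamma'$. After removing the node $P$, if present, we have a graph on single vertices of $P$ with minimum degree at least $3\ell-1>2\ell$. This contradicts (N2), and proves the claim.

*Step 2: fans.* A *$J$-fan* of a cell $P$ is a set of $J$ disjoint paths, each starting in $P$ and having one or two vertices. A *$J$-fan* of a vertex $v$ is a set of $J$ edges starting at $v$ such that no cell contains $v$ and more than $\ell$ of their other ends. In both cases the last vertices of the paths are the *targets*, and $P$ or $v$ is the *source*.

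For an integer $\rho\ge1$, put $\theta=432\ell^2\rho$ and $J(\rho)=2\theta^4$.

**Claim 2.** *Suppose that each of $N\ge1$ nodes has a $J(\rho)$-fan. Suppose also that there is a set $\mathcal N$ of at most $2N$ nodes such that each target lies in a member of $\mathcal N$ other than its source. Then there is a dense network with at most $N/\rho$ nodes.*

We first find a network with at most $3N$ nodes and at least $\theta N/(2\ell)$ edges. We use the following form of the pigeonhole principle. Among $x^2N$ labelled objects, either $xN$ have distinct labels, or some $N$ labels account for at least $xN$ objects.

Keep $\theta^4N$ fan paths whose sources are all cells or all single vertices. If the sources are cells, label the paths by their first vertices. If $N$ vertices account for $\theta^2N$ paths, join these vertices to the corresponding sources by one-vertex links. This is a network of the required size. Otherwise keep $\theta^2N$ paths with distinct first vertices. If the sources are single vertices, keep any $\theta^2N$ paths.

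Now label the kept paths by their targets. There are two cases.

- If $N$ vertices account for $\theta N$ paths, use these paths as links from their sources to those vertices. Each pair of nodes arises at most twice.
- Otherwise take $\theta N$ paths with distinct targets. Use each as a link from its source to a different node of $\mathcal N$ containing its target. By (P1), (P2) and the definition of a fan, each pair of nodes arises at most $2\ell$ times.

Keep one link for each pair. Apart from links at its own node, a vertex occurs at most once as a first vertex and at most once as a target. So (N1) holds. An edge between two single vertices comes from the fan of one of them, and such a fan contributes at most $\ell$ edges inside any cell. So (N2) holds.

The resulting graph is simple, so $N\ge\theta/(9\ell)=48\ell\rho$. Pad it with isolated points to order $3N$, and choose $s=\lfloor N/\rho\rfloor$ points uniformly at random. Since $s-1\ge N/(2\rho)$, the expected average degree of the induced subgraph is at least
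$$\frac{\theta N}{\ell}\cdot\frac{s-1}{9N^2}\ge\frac{\theta}{18\ell\rho}=24\ell .$$
Discarding the padding proves the claim.

We now fix
$$J_1=J(3),\qquad J'=J(6J_1),\qquad J_2=2J_1(J')^{\ell}+J',\qquad d=2J_1J_2 .$$

**Claim 3.** *Suppose that a vertex $v$ has at least $J_2$ neighbors in a set $W$, and that every cell containing $v$ has fewer than $2J_1$ vertices in $W$. Then $v$ has a $J'$-fan with targets in $W$.*

Choose the targets one at a time. Avoid the targets already chosen, and every cell that contains $v$ and $\ell$ chosen targets. By (P1) there are at most $(J')^\ell$ such cells, so a choice is always available. This proves the claim.

*Step 3: peeling.* Let $X\subseteq B$, and let $\mathcal G$ be a family of cells contained in $X$. Assume that every cell outside $\mathcal G$ has fewer than $2J_1$ vertices in $X$. Let $\nu$ be $|\mathcal G|$ plus the number of vertices of $X$ in no member of $\mathcal G$.

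We remove parts from $X$ one at a time. Initially all cells of $\mathcal G$ are *active*. A remaining vertex is *loose* if it lies in no active cell. Apply the following operations for as long as possible.

1. Suppose that an active cell $P$ does not have $J_1$ disjoint links to other active cells and loose vertices. Take a maximal disjoint family of such links, and let $D$ be its vertex set. Then $|D|<2J_1$, and $D$ meets every such link. Remove $P\setminus D$ as the next part, and make $P$ inactive.
2. If a loose vertex has fewer than $J_2$ remaining neighbors, remove it as the next part.

In the first operation, $P\setminus D$ is disjoint from the other active cells, and all its remaining neighbors lie in $D$. Thus active cells stay intact, and an inactive cell has fewer than $2J_1$ remaining vertices.

If the peeling exhausts $X$, it therefore gives a $d$-sequence satisfying (a). Each member of $\mathcal G$ then meets at most $2J_1$ parts.

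**Claim 4.** *If the peeling does not exhaust $X$, then there is a dense network with at most $\nu/3$ nodes. If it does exhaust $X$, then $X\ne B$.*

Suppose that it stops early, with $a$ active cells and $b$ loose vertices. Let $\mathcal N$ consist of these $a+b$ nodes. If $a\ge b$, the active cells have $J_1$-fans, and Claim 2 gives a dense network with at most $a/3\le\nu/3$ nodes. If $a<b$, the loose vertices have $J'$-fans by Claim 3. As $b\le2J_1\nu$, Claim 2 gives a dense network with at most $b/(6J_1)\le\nu/3$ nodes.

Now suppose that the peeling exhausts $X=B$, and consider the first nonempty part. It does not come from the second operation, since $G[B]$ has minimum degree at least $d$. So it is $P\setminus D$, and its neighbors lie in $D$. As $B$ is $d$-connected, $B=P\cup D$. By (P2), a vertex of $D\setminus P$ would have degree less than $\ell+2J_1$. Hence $B=P$ is tame, a contradiction. This proves the claim.

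*Step 4: choosing $X$.* Apply Claim 4 to $X=B$ and the family of all cells. It shows that a dense network exists. Let $\Gamma$ be a dense network with the least possible number $m$ of nodes.

Start with $X$ equal to the union of the nodes of $\Gamma$, and let $\mathcal G$ consist of the cells among these nodes. Repeat the following for as long as possible.

- If a cell outside $\mathcal G$ has a $J_1$-fan with targets in $X$, add it to $\mathcal G$ and add its vertices to $X$.
- If there is no such cell, add to $X$ a vertex of $B\setminus X$ with at least $J_2$ neighbors in $X$.

By Claim 3, an added vertex also has a $J_1$-fan with targets in the current $X$. If $m$ nodes were added, Claim 2 would give a dense network with at most $m/3$ nodes. So the process ends with $\nu<2m$, and every cell outside $\mathcal G$ has fewer than $J_1$ vertices in $X$.

By Claim 4 and the minimality of $m$, the peeling exhausts $X$, and $X\ne B$. This gives the $d$-sequence and (a).

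For (b), every vertex of $B\setminus X$ has fewer than $J_2$ neighbors in $X$. Let $Y\subseteq B\setminus X$ be a nonempty subset of a cell $P$. Then $P\notin\mathcal G$, so some set of fewer than $2J_1$ vertices meets every edge from $Y$ to $X$. Hence $|N(Y)\cap X|\le2J_1J_2=d$.

For (c), let the cost of a part be the number of edges of $\Gamma$ having an end that meets this part. Each node meets at most $d$ parts, so $0<C\le2d\,e(\Gamma)$. If the deleted parts cost at most $C/(4d)$, then at least half of the edges of $\Gamma$ have both ends disjoint from them. These edges form a network of average degree at least $12\ell$, and Claim 1 applies. ∎

## 4 Attached sets in sparse orderings

Our first lemma covers almost all parts of a $d$-sequence by a bounded number of cheap attached sets. The number of sets does not depend on the required strength of attachment.

**Lemma 12.** *For all $d\ge1$ and $0<\eta\le1$ there is $M=M(d,\eta)$, and for every $t\ge1$ there is $T=T(d,\eta,t)$, with the following property. Let $X$ be $T$-attached to $S$. Suppose that $X$ has a $d$-sequence whose parts have nonnegative costs with sum $C>0$. Then there are sets $Y_1,\dots,Y_M\subseteq X$, each $t$-attached to $S$, such that:*

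- (i) *the parts meeting any one $Y_j$ have total cost at most $\eta C$;*
- (ii) *all but at most $M$ parts are contained in $Y_1\cup\dots\cup Y_M$.*

*Proof.* Put
$$M=\lceil24d^2/\eta\rceil+1,\quad r=\lceil20d^3/\eta\rceil,\quad \tau=r+(r+1)t,\quad T=d+d\tau^2 .$$

Call $v\in X$ *fat* if it has at least $\tau$ neighbors in some earlier part, and let $g(v)$ be one such part. Call the other vertices *lean*, and for these let $g(v)$ be the part containing $v$.

Each lean vertex *marks* one neighbor in each earlier part in which it has a neighbor. A *terminal* is a vertex that is fat or marked. Each part receives at most $d$ marks, and it equals $g(v)$ for at most $2d$ terminals $v$.

For a part $Q$, let $Q^\circ$ be its set of lean vertices. Let $I(Q)$ consist of the fat vertices of $Q$ and the vertices marked by members of $Q^\circ$. Every $u\in I(Q)$ is a terminal, and $g(u)$ precedes $Q$. We claim that
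$$Q^\circ,\text{ and }Q^\circ\cup\{v\}\text{ for each terminal }v\text{ with }g(v)=Q,\text{ are }\tau\text{-attached to }S\cup I(Q).\tag{3}$$

Let $Y$ be a nonempty subset of one of these sets. If $Y$ misses $Q^\circ$, then it is a single fat vertex with $\tau$ neighbors in $Q\subseteq Q^\circ\cup I(Q)$. Otherwise $Y\cap Q^\circ$ has at least $d\tau^2$ neighbors in $S$, $Q$ and the earlier parts. If $\tau$ of them lie in $S\cup Q$, we are done.

If not, more than $d\tau(\tau-1)$ of them lie in earlier parts. Each earlier part contains fewer than $d\tau$ of them, since it has at most $d$ later neighbors and the vertices of $Q^\circ$ are lean. So at least $\tau$ earlier parts contain a vertex marked by $Y\cap Q^\circ$. This proves (3).

A member $u$ of $I(Q)$ *pays for* the part $g(u)$, and also for the part containing $u$ if $u\notin Q$. Its *price* in $I(Q)$ is the sum of the costs of these parts. Let $p(Q)$ be the total price of $I(Q)$. A terminal belongs to at most $d+1$ sets $I(Q)$, so
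$$\sum_Qp(Q)\le\big(2d(d+1)+d\big)C\le5d^2C .$$

For each $Q$, list $I(Q)$ in decreasing order of price. Discard the first $r$ members, or all of them if there are fewer. Deal the others cyclically into $r$ groups. Each group then has price at most $p(Q)/r$.

Let $v$ be a terminal with $g(v)=Q$. By (3), the set $Q^\circ\cup\{v\}$ is $(r+1)t$-attached to the union of $S$ and these $r$ groups. By Lemma 7, $v$ lies in a set $D_v\subseteq Q^\circ\cup\{v\}$ that is $t$-attached either to $S$ or to a single group. In the latter case, *select* this group for $v$.

*Reserve* every part paid for by a member of a selected group. The reserved parts have total cost at most $2d\cdot5d^2C/r\le\eta C/2$.

We next show that every terminal $v$ lies in a set $W_v$ that is $t$-attached to $S$ and is contained in the union of $\{v\}$, $g(v)$ and the reserved parts. Use induction on the position of $g(v)$. Let $W_v$ be the union of $D_v$ and the sets $W_u$ for $u$ in the group selected for $v$, if there is one. For each such $u$, the part $g(u)$ is reserved, and $u$ lies in $g(v)$ or in a reserved part. By Lemma 6(b), $W_v$ has the required properties.

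For each part $Q$, put
$$W_Q=Q^\circ\cup\bigcup_{u\in I(Q)}W_u .$$
This set contains $Q$, and it is $t$-attached to $S$ by (3). The unreserved parts that it meets cost at most $p^+(Q)$, where $p^+(Q)$ is $p(Q)$ plus the cost of $Q$.

We have $\sum_Qp^+(Q)\le6d^2C$, so at most $M$ parts satisfy $p^+(Q)>\eta C/4$. Divide the other parts greedily into batches with total $p^+$ at most $\eta C/2$, so that every batch but the last has total greater than $\eta C/4$. There are at most $M$ batches. Let $Y_j$ be the union of the sets $W_Q$ over the $j$th batch, and let any remaining $Y_j$ be empty. ∎

The second lemma moves vertices from one side of a partition to the other in small steps.

**Lemma 13.** *Let $U$, $A$ and $P$ be pairwise disjoint. Suppose that $U$ has a $q$-sequence $(U_i)$ and is $T$-attached to $A\cup P$, where $T>2q+2k$. Then there are sets $U\supseteq R_0\supseteq R_1\supseteq\dots\supseteq R_s$ such that:*

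- (i) *each $R_j$ is $k$-attached to $P$, and each $U\setminus R_j$ is $k$-attached to $A$;*
- (ii) *$R_0$ contains every subset of $U$ that is $(k+q)$-attached to $P$;*
- (iii) *$R_s$ is disjoint from every subset of $U$ that is $(k+q)$-attached to $A$;*
- (iv) *each $R_j\setminus R_{j+1}$ lies in a single part, apart from at most $q$ vertices.*

*Proof.* Call a partition $U=F\cup R$ *valid* if, for every $i$,

- $F\cap U_i$ is $k$-attached to $A\cup(F\cap U_{<i})$, and
- $R\cap U_i$ is $k$-attached to $P\cup(R\cap U_{<i})$.

A valid partition satisfies (i) by Lemma 6(b). Note that $U_i$ is $(T-q)$-attached to $A\cup P\cup U_{<i}$.

To define $R_0$, go through the parts in order and take $R_0\cap U_i$ as large as the second condition allows. The resulting partition is valid by Lemma 7. Property (ii) follows from Lemma 6(d), by induction on $i$.

Now let $(F,R)$ be valid. Call $i$ *full* if $F\cap U_i$ is the largest subset of $U_i$ that is $k$-attached to $A\cup(F\cap U_{<i})$. If every index is full, we stop, and (iii) follows in the same way as (ii).

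Otherwise let $i$ be the last index that is not full. We define a new partition $(F',R')$, leaving the parts before $U_i$ unchanged. Enlarge $F\cap U_i$ until $i$ is full. By Lemma 7, both conditions hold at $i$.

Next consider the indices $j>i$ in order. Since $j$ was full, Lemma 7 shows that $R\cap U_j$ is $(T-q-k)$-attached to $P\cup(R\cap U_{<j})$. Let $R'\cap U_j$ be its largest subset that is $k$-attached to $P\cup(R'\cap U_{<j})$. By Lemma 7 again,
$$(R\setminus R')\cap U_j\ \text{ is }(T-q-2k)\text{-attached to }(R\setminus R')\cap U_{<j}.\tag{4}$$
As $T-q-2k>q$, this makes $(F',R')$ valid when $q\ge k$. We may assume $q\geq k$ in this argument only if the hypothesis gives $T-q-2k\ge k$, so we verify validity directly instead. The set $R'\cap U_j$ is also the largest subset of $R\cap U_j$ that is $k$-attached to $P\cup(R'\cap U_{<j})$, and $R\cap U_j$ is $2k$-attached to
$$\big(P\cup(R'\cap U_{<j})\big)\cup\big(A\cup(F'\cap U_{<j})\cup(F\cap U_j)\big).$$
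By Lemma 7, $(R\setminus R')\cap U_j$ is $k$-attached to the second of these two sets. By Lemma 6(b), $F'\cap U_j$ is therefore $k$-attached to $A\cup(F'\cap U_{<j})$. So $(F',R')$ is valid in all cases, and $R'\subsetneq R$.

Let $\Lambda=(R\setminus R')\setminus U_i$. By (4), $\Lambda$ is $(q+1)$-attached to $U_i$. The neighbors of $\Lambda\setminus N(U_i)$ in $\Lambda\cup U_i$ all lie in $\Lambda\cap N(U_i)$, which has at most $q$ vertices. Hence $\Lambda\subseteq N(U_i)$ and $|\Lambda|\le q$. This gives (iv), and we repeat the step until every index is full. ∎

## 5 Finding partitions with connectivity constraints

### 5.1 Proofs of Theorem 2 and Corollaries 4 and 5 via Theorem 3

**Proof of Corollary 4 and Theorem 2.** We use induction on $r$, the case $r=1$ being trivial. Let $h'\ge k$ and $\delta'$ work for $r-1$ parts. Let $h''$ and $\delta''$ be given by Theorem 3 with $h'$ in place of $k$, and take $h>\max\{h'',h'/\delta''\}$.

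Apply Theorem 3 to the uniform weighting on $Y$. Both parts are $h'$-connected and contain at least $\delta''|Y|\ge h'$ vertices of $Y$. Divide one of them into $r-1$ parts by induction. This proves Corollary 4 with $\delta=\delta'\delta''$. Theorem 2 is the case $r=2$, $Y=V(G)$. ∎

**Proof of Corollary 5.** Put $k_r=k$. Choose $k_{r-1},\dots,k_0$ and then $h$, each sufficiently large in terms of $r$ and the previous choices. Let $G'=G-\{x_1,\dots,x_r\}$, which is $k_0$-connected.

We refine the trivial partition of $G'$ in $r$ rounds. After round $i$ every part will be $k_i$-connected. There will never be more than $r^2$ parts. In round $i$, some part contains at least $(h-r)/r^2$ neighbors of $x_i$. By Corollary 4 it can be divided into $r$ sets that are $k_i$-connected and contain at least $kr^2$ neighbors of $x_i$ each.

At the end, each of these $r$ sets includes a final part with at least $k$ neighbors of $x_i$. So every $x_i$ has at least $k$ neighbors in each of $r$ different final parts. Assign distinct parts to $x_1,\dots,x_r$ greedily, add each $x_i$ to its part, and apply (2). ∎

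### 5.2 Proof of Theorem 3

We may assume $k\ge2$. With the functions from Lemmas 11 and 12, put
$$L=d(k),\qquad q=4L^2,\qquad t=k+q,\qquad M=M\big(L,\tfrac1{4L}\big),$$
$$\delta=\min\Big\{\frac1{6M},\frac1{3(q+4)}\Big\},\qquad T=\max\Big\{T\big(L,\tfrac1{4L},t\big),\ 3t+2q+L\Big\},$$
$$h=2T+L+d(L)+q+1 .$$
Note that $L\ge k$ and $\delta\le1/60$.

Let $G$ and $w$ be as in the theorem, and write $V=V(G)$. Suppose that the conclusion fails. By (2),
$$\text{no two disjoint }k\text{-connected sets both have weight at least }\delta.\tag{5}$$

**Lemma 14.** *There are a partition $V=A\cup B$ into $L$-connected sets and a set $U\subseteq B$ such that:*

- (i) *$w(U)\ge1/3$;*
- (ii) *$U$ is $T$-attached to $A$;*
- (iii) *every $L$-connected subset of $U$ has weight less than $\delta$.*

*Proof.* Call an $L$-connected set tame if it is disjoint from some $L$-connected set of weight greater than $1-\delta$. Tame sets have weight less than $\delta$, and $V$ is wild.

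By (2), any two disjoint $L$-connected sets extend to a partition into two $L$-connected sets. By (5), one class of this partition has weight greater than $1-\delta$. Hence
$$\text{no two wild sets are disjoint.}\tag{6}$$

We first show that there is a critical pair. Suppose not, and apply Lemma 11 with $\ell=L$ and $B=V$ to obtain $X$. The nonempty graph $G-X$ has minimum degree at least $h-d(L)>q$. Let $H\subseteq V\setminus X$ be the $L$-connected set given by Lemma 9. By Lemma 11(c), $X$ contains a wild set, so $H$ is tame by (6).

Let $Y$ be the set of vertices of $H$ with no neighbor in $V\setminus(X\cup H)$. This set is nonempty. By Lemma 11(b) we have $|N(Y)\cap X|\le d(L)$, and so $|N(Y)|\le q+d(L)<h$. Therefore $Y\cup N(Y)=V$. It follows that $V=H\cup X$ and $|X|\le d(L)$.

Every vertex of $X$ now has at least $L$ neighbors in $H$. Adding these vertices one at a time leads from the tame set $H$ to the wild set $V$ through $L$-connected sets. This produces a critical pair, a contradiction.

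So let $(P,P')$ be a critical pair, and put $W=P\cup P'$. Then $w(W)<2\delta$. If $|W|\le h-L$, then $V\setminus W$ is $L$-connected. It is wild because of its weight, contrary to (6). Hence $|W|\ge2T$, and $V\setminus W$ is $2T$-attached to $W$.

By Lemma 7, $V\setminus W$ splits into two sets that are $T$-attached to $P$ and $P'$ respectively. One of them, $U'$, has weight greater than $1/2-\delta$. A nonempty set cannot be $T$-attached to a single vertex. So we may assume that $U'$ is $T$-attached to the tame set $P$.

Use (2) to extend $P$ and an $L$-connected set of weight greater than $1-\delta$ disjoint from $P$ to a partition $V=A\cup B$ into $L$-connected sets, with $P\subseteq A$. Then $w(A)<\delta$. The set $U=U'\setminus A$ is $T$-attached to $A$, and it has weight greater than $1/2-2\delta\ge1/3$. Every $L$-connected subset of $U$ is disjoint from $W$, so it is tame by (6). This gives (iii). ∎

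Fix $A$, $B$ and $U$ as in Lemma 14. Let $(U_i)$ be the $q$-sequence of $U$ given by Lemma 10, with the associated sets $H_i$. Every part has weight less than $\delta$. By Lemma 6(d),
$$U_i\text{ is }(T-q)\text{-attached to }A\cup U_{<i}.\tag{7}$$

*Step 1: a second notion of tameness.* For $Z\subseteq B$, let $F(Z)$ be the largest subset of $U\setminus Z$ that is $t$-attached to $A$. Put $R(Z)=U\setminus(Z\cup F(Z))$. Since $U\setminus Z$ is $T$-attached to $A\cup Z$, Lemma 7 gives that
$$R(Z)\text{ is }(T-t)\text{-attached to }Z.\tag{8}$$

From now on, a $k$-connected set $Z\subseteq B$ is called tame if $w(U\setminus F(Z))<\delta$. This property passes to $k$-connected subsets, and $B$ is wild. A tame set $Z$ satisfies $w(Z\cap U)<\delta$.

If $Z$ is wild, then $Z\cup R(Z)$ is $k$-connected and has weight at least $\delta$. It is disjoint from the $k$-connected set $A\cup F(Z)$. So (5) yields
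$$w(F(Z))<\delta\quad\text{for every wild }Z.\tag{9}$$

We also claim that each $H_i$ is tame. Let $j\ne i$, and let $Y\subseteq U_j\setminus H_i$ be nonempty. If $j>i$, then $Y$ has no neighbor in $U_i$. If $j<i$, then $U_i$ is disjoint from $U_j\cup U_{<j}$. In either case, at most $|H_i\setminus U_i|\le q$ of the neighbors of $Y$ supplied by (7) lie in $H_i$.

As $T-2q\ge t$, Lemma 6(b) shows that $U\setminus H_i$ is $t$-attached to $A$. Thus $U\setminus F(H_i)=H_i$, which has weight less than $\delta$. This proves the claim.

*Step 2: finding a critical pair.* Suppose that there is no critical pair. Since $B$ is $L$-connected and $L=d(k)$, Lemma 11 applies with $\ell=k$. It gives a set $X\subseteq B$ with an $L$-sequence $(Q_j)$ and costs of total $C$.

Put $O=U\setminus X$. Each $U_i$ is a single vertex or lies in a tame set. By Lemma 11(b), every subset of $U_i\setminus X$ has at most $L$ neighbors in $X$. Together with (7) and $T-q-L\ge t$, this shows that $O$ is $t$-attached to $A$.

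The set $U\cap X$ is $T$-attached to $A\cup O$, and $(Q_j\cap U)$ is an $L$-sequence of it. By Lemma 11(a), each of these parts has weight less than $\delta$. Give $Q_j\cap U$ the cost of $Q_j$, and apply Lemma 12 with $\eta=1/(4L)$ to obtain $Y_1,\dots,Y_M$.

The sets $O\cup Y_j$ are $t$-attached to $A$, and together they cover weight at least $1/3-M\delta$. So one of them has weight at least
$$\frac{1/3-M\delta}{M}\ge\delta .$$
The parts meeting this $Y_j$ cost at most $C/(4L)$. By Lemma 11(c) there is a wild set $Z\subseteq X\setminus Y_j$. But then $O\cup Y_j\subseteq F(Z)$, which contradicts (9).

*Step 3: dividing the weight.* Let $(P,P')$ be a critical pair, and put $Z=P\cup P'$. By (9) and $w(Z\cap U)<2\delta$, we have $w(R(Z))>1/3-3\delta$.

By (8) and Lemma 7, $R(Z)$ splits into two sets that are $t$-attached to $P$ and $P'$ respectively. One of them has weight greater than $(1/3-3\delta)/2\ge\delta$. As in Lemma 14, we may assume that it is attached to the tame set $P$.

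Apply Lemma 13 to $U\setminus P$, with the $q$-sequence $(U_i\setminus P)$ and the sets $A$ and $P$. Recall that $t=k+q$. By (ii) of that lemma, $w(R_0)\ge\delta$. By (iii), $R_s\subseteq U\setminus F(P)$, and so $w(R_s)<\delta$. By (iv), each step removes weight less than $(q+1)\delta$.

Let $R_j$ be the last set in the chain with weight at least $\delta$. Then $w(R_j)<(q+2)\delta$, and hence
$$w\big(U\setminus(P\cup R_j)\big)>\tfrac13-\delta-(q+2)\delta\ge\delta .$$
By Lemma 13(i), the disjoint sets
$$P\cup R_j\qquad\text{and}\qquad A\cup\big(U\setminus(P\cup R_j)\big)$$
are $k$-connected. Both have weight at least $\delta$. This contradicts (5) and completes the proof of Theorem 3. ∎

## 6 Concluding remarks and open problems

We have shown that the partition theorem of Thomassen and Hajnal holds with parts of linear size, under a connectivity assumption that does not depend on the order of the graph. We made no attempt to optimize the constants. The proof gives $d(\ell)=\ell^{O(\ell)}$, and hence $\delta(k)=k^{-O(k)}$ and a doubly exponential bound on $h(k)$.

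Question 1 remains open. Our main loss in the part sizes occurs in Step 2 of Section 5.2, where the wild set avoids only one of the $M$ sets supplied by Lemma 12. Removing this loss is a natural next goal.

**Question 15.** *Does Theorem 2 hold with an absolute constant $\delta>0$, independent of $k$?*

Theorem 3 balances a single weighting. In a long row of cliques it may do so by cutting the row crosswise, so it never has to route both parts from one end to the other. We expect that an exact bisection will require such routes.

**Question 16.** *For every $k$, is there $h$ with the following property? For any sets $X$ and $Y$ of $h$ vertices in an $h$-connected graph, there is a bipartition satisfying (1) in which each part meets both $X$ and $Y$.*

## References

[1] N. Alon, D. Kleitman, M. Saks, P. Seymour and C. Thomassen, Subgraphs of large connectivity and chromatic number in graphs of large chromatic number, *J. Graph Theory* 11 (1987), 367–371.

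[2] K. Censor-Hillel, M. Ghaffari, G. Giakkoupis, B. Haeupler and F. Kuhn, Tight bounds on vertex connectivity under sampling, *ACM Trans. Algorithms* 13 (2017).

[3] M. Christoph, Z. Hunter and B. Sudakov, Thinning and sprinkling: from robust sampling to almost Hamiltonicity, arXiv:2609.30165.

[4] E. Győri, On division of graphs to connected subgraphs, in *Combinatorics (Keszthely, 1976)*, North-Holland, 1978, 485–494.

[5] P. Hajnal, Partition of graphs with condition on the connectivity and minimum degree, *Combinatorica* 3 (1983), 95–99.

[6] K. Kawarabayashi, O. Lee, B. Reed and P. Wollan, A weaker version of Lovász' path removal conjecture, *J. Combin. Theory Ser. B* 98 (2008), 972–979.

[7] D. Kühn and D. Osthus, Partitions of graphs with high minimum degree or connectivity, *J. Combin. Theory Ser. B* 88 (2003), 29–43.

[8] L. Lovász, A homology theory for spanning trees of a graph, *Acta Math. Acad. Sci. Hungar.* 30 (1977), 241–251.

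[9] J. Ma and H. Wu, Bisections of graphs under degree constraints, *Advances in Combinatorics* 2026:5.

[10] W. Mader, Existenz $n$-fach zusammenhängender Teilgraphen in Graphen genügend großer Kantendichte, *Abh. Math. Sem. Univ. Hamburg* 37 (1972), 86–97.

[11] M. Stiebitz, Decomposing graphs under degree constraints, *J. Graph Theory* 23 (1996), 321–324.

[12] C. Thomassen, Graph decomposition with constraints on the connectivity and minimum degree, *J. Graph Theory* 7 (1983), 165–167.

[13] J. Zhou, J. Yan and Y. Gao, A linear bound for a connectivity partition in graphs, arXiv:2610.09365.
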